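\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm, bottom=30truemm, left=25truemm, right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Uq}{U_{q^{1/2}}(\widehat{\mathfrak{sl}}_2)}

\title{The Algebra of a Flag in a Subspace Lattice and the
Quantum Affine Algebra $U_q(\widehat{\mathfrak{sl}}_2)$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Watanabe attached a matrix algebra $\cH$ to a full flag in a vector space over
$\mathbb{F}_q$. He found a homomorphism from $\Uq$ to $\cH$ under which every
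irreducible $\cH$-module becomes a tensor product of two-dimensional evaluation
modules. We give a short proof of these results that uses neither coordinates
nor characters. The classical formula for the commutator of the lowering and
raising matrices, applied to the two lowest levels of an irreducible module,
determines the whole module. A trace computation then recovers the multiplicities.
\end{abstract}

\section{Introduction}

The \emph{subspace lattice} of an $N$-dimensional vector space over $\mathbb{F}_q$
is the set $P$ of its subspaces, ordered by inclusion. Its covering relation is
recorded by a lowering matrix $L$ and a raising matrix $R$. The commutator $LR-RL$
is diagonal, and this fact underlies the action of $U_{q^{1/2}}(\mathfrak{sl}_2)$
on $\mathbb{C}P$. We refer to \cite{Te} for the module theory of $L$ and $R$.

Watanabe enlarged this action to the quantum affine algebra $\Uq$ in two ways.
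In \cite{W17} he fixed one subspace and used Lie-theoretic methods. In \cite{W}
he fixed a full flag. The flag splits the two matrices as $L=L_1+\cdots+L_N$ and
$R=R_1+\cdots+R_N$, and these summands, with the projections onto the Schubert
cells, generate an algebra $\cH$. The main results of \cite{W} are an explicit
homomorphism $\Uq\to\cH$ depending on $N$ nonzero parameters
\cite[Theorem~13.1, Corollary~13.2]{W}, and the identification of each irreducible
$\cH$-module with a tensor product of evaluation modules \cite[Theorem~13.5]{W}.
We reprove them, for all $q$, $N$ and all parameters, as
Theorems~\ref{thm:hom} and~\ref{thm:iso}.

The only earlier proof that we know of is Watanabe's. It diagonalizes $L_mR_m$
and $R_mL_m$ by Fourier analysis on each Schubert cell, and expresses the
eigenvalues through rook placements on Ferrers boards. It then proves an identity
for a signed sum of the eigenvalues \cite[Lemma~10.2]{W} and checks the defining
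relations of $\Uq$.

Our observation is that this order can be reversed. The signed sum is an
eigenvalue of $LR-RL$, so it is known from the start, and it determines its own
terms. Indeed, let $v$ be a lowest vector of an irreducible module, supported on
$r$-dimensional subspaces, with $L_mR_mv=a_mv$. Evaluating $LR-RL$ at $v$ and at
$R_mv$ gives
\[
a_m=q^r+(q-1)(a_1+\cdots+a_{m-1})\qquad\text{whenever } a_m\ne0 .
\]
Thus the nonzero $a_m$ are $q^r,q^{r+1},\ldots$, in this order. It follows that
$L_m$ and $R_m$ act, up to scalars, as the terms of an iterated comultiplication,
and no relation of $\Uq$ has to be checked. For the main theorems this replaces
Sections~3--5 and~8--10 of \cite{W}.

We keep two ingredients of \cite{W}, and prove both again: the commutation rules
for $L_m,R_m$ \cite[Proposition~7.2]{W}, and the use of ordered monomials in the
$R_m$ as a basis \cite[Proposition~11.2]{W}. Evaluating a commutator on an extreme
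vector is the usual method for $\mathfrak{sl}_2$. Among related works,
Srinivasan \cite{Sr} decomposes $\mathbb{C}P$ under $R$ recursively by means of
characters, and Bernard, Poliquin and Vinet \cite{BPV} relate one submodule of
$\mathbb{C}P$ to a weighted hypercube. The weighted Motzkin paths by which we write
the multiplicities occur in the Boolean decomposition of the poset $P$ by
Farley and Srinivasan \cite{FS}.

The paper is arranged as follows. Section~\ref{sec:H} defines $\cH$ and
Section~\ref{sec:rel} gives its relations. Section~\ref{sec:mod} determines the
structure of the irreducible modules. Section~\ref{sec:mult} finds which of them
occur, and how often. Section~\ref{sec:U} recalls what we need about $\Uq$, and
Section~\ref{sec:main} contains the main theorems. An appendix checks that our
labels for the modules are those of \cite{W}. The proofs of the main theorems use
neither Section~\ref{sec:mult} nor the appendix.

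\section{A subspace lattice and the algebra $\cH$}\label{sec:H}

Fix a prime power $q$, an integer $N\ge1$, and a flag
$0=x_0\subset x_1\subset\cdots\subset x_N$ of vector spaces over $\mathbb{F}_q$
with $\dim x_m=m$. Let $P$ be the set of subspaces of $x_N$.
The \emph{location} of $y\in P$ is the tuple $\mu\in\{0,1\}^N$ given by
\[
\mu_m=\dim(y\cap x_m)-\dim(y\cap x_{m-1}),
\]
and $P_\mu$ is the set of subspaces with location $\mu$. We write $|\mu|$ for the
sum of the entries of a tuple $\mu$, and $\widehat m$ for the $m$-th unit tuple.
Then $\dim y=|\mu|$. Also $\mu_m=1$ if and only if $y$ meets
$x_m\setminus x_{m-1}$, so enlarging $y$ does not decrease any $\mu_m$.
Hence a subspace $z$ that covers $y$ lies in $P_{\mu+\widehat m}$ for exactly one
$m$. We then say that $z$ \emph{$m$-covers} $y$.

The \emph{standard module} $V=\mathbb{C}P$ is the Hermitian space with orthonormal
basis $P$. Let $E^*_\mu$ be the orthogonal projection onto $\mathbb{C}P_\mu$, with
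$E^*_\mu=0$ for $\mu\notin\{0,1\}^N$. For $1\le m\le N$ define
\[
R_my=\sum_{z\text{ $m$-covers }y}z\quad(y\in P),\qquad L_m=R_m^T,\qquad
K_m=\sum_\mu q^{1/2-\mu_m}E^*_\mu .
\]
We have
\begin{equation}\label{eq:shift}
R_mE^*_\mu V\subseteq E^*_{\mu+\widehat m}V,\qquad
L_mE^*_\mu V\subseteq E^*_{\mu-\widehat m}V.
\end{equation}

\begin{defi}
The algebra $\cH$ is the complex matrix algebra generated by all the
$L_m$, $R_m$ and $E^*_\mu$.
\end{defi}

Being closed under taking adjoints, $\cH$ is semisimple. So $V$ is a direct sum of
irreducible $\cH$-modules. As $V$ is faithful, it contains a copy of every
irreducible $\cH$-module, and we regard these as submodules of $V$.

The real symmetric matrix $L_mR_m=L_mL_m^T$ has image $L_mV$ and is invertible on
that image. We write $(L_mR_m)^{-1}L_m$ for $L_m$ followed by this inverse.
It belongs to $\cH$, because it equals $g(L_mR_m)L_m$ for any polynomial $g$ with
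$g(\theta)=\theta^{-1}$ at the nonzero eigenvalues $\theta$ of $L_mR_m$.
We define $(R_mL_m)^{-1}R_m\in\cH$ in the same way.

\section{The relations in the algebra $\cH$}\label{sec:rel}

\begin{prop}\label{prop:rel}
The following hold.
\begin{enumerate}
\item[(i)] $L_m^2=R_m^2=0$.
\item[(ii)] $R_mR_n=qR_nR_m$ and $L_nL_m=qL_mL_n$ for $m<n$.
\item[(iii)] $L_mR_n=R_nL_m$ for $m\ne n$.
\item[(iv)] $\sum_{n=1}^N(L_nR_n-R_nL_n)$ acts on $E^*_\mu V$ as the scalar
$(q^{N-|\mu|}-q^{|\mu|})/(q-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) This follows from \eqref{eq:shift}.

(ii) The $(z,y)$-entries of $R_mR_n$ and $R_nR_m$ vanish unless $y\subset z$,
$y\in P_\mu$ and $z\in P_{\mu+\widehat m+\widehat n}$ for some $\mu$. In that case
there are $q+1$ subspaces $w$ strictly between $y$ and $z$, each with location
$\mu+\widehat m$ or $\mu+\widehat n$. The first location occurs if and only if
$w\cap x_m=z\cap x_m$. Since $y+(z\cap x_m)$ has dimension $\dim y+1$, it is the
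one and only such $w$. Thus the entry of $R_nR_m$ is $1$ and that of $R_mR_n$ is
$q$. The second relation is the transpose of the first.

(iii), (iv) Put $L=\sum_mL_m$ and $R=\sum_mR_m$. Two distinct subspaces $y,z$ are
both covered by $y+z$ if and only if both cover $y\cap z$, and they have no other
common upper or lower cover. So $LR-RL$ is diagonal. An $r$-dimensional subspace
has $(q^{N-r}-1)/(q-1)$ upper covers and $(q^r-1)/(q-1)$ lower covers, so its
diagonal entry is $(q^{N-r}-q^r)/(q-1)$. Now
\[
LR-RL=\sum_{m,n}(L_mR_n-R_nL_m),
\]
and the $(m,n)$-term shifts locations by $\widehat n-\widehat m$. For $m\ne n$
these shifts are nonzero and pairwise distinct. Hence those terms vanish, and the
remaining terms give (iv).
\end{proof}

\section{The irreducible $\cH$-modules}\label{sec:mod}

In this section $W$ is an irreducible $\cH$-module. The following lemma is the
main step of the paper.

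\begin{lem}\label{lem:key}
There are $\mu\in\{0,1\}^N$, a nonzero vector $v\in E^*_\mu W$, and indices
$m_1<\cdots<m_d$ with $d=N-2|\mu|$, such that
\begin{enumerate}
\item[(i)] $L_mv=0$ for all $m$;
\item[(ii)] $R_mv=0$ for $m\notin\{m_1,\ldots,m_d\}$;
\item[(iii)] $L_{m_i}R_{m_i}v=q^{|\mu|+i-1}v$ for $1\le i\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\mu$ with $E^*_\mu W\ne0$ and $r=|\mu|$ least. Every $L_m$ vanishes on
$E^*_\mu W$ by \eqref{eq:shift}. The matrices $L_mR_m$ preserve $E^*_\mu W$. They
also commute, since for $m<n$ Proposition~\ref{prop:rel} gives
\[
L_mR_mL_nR_n=L_mL_nR_mR_n=L_nL_mR_nR_m=L_nR_nL_mR_m .
\]
Let $v\in E^*_\mu W$ be a common eigenvector, say $L_mR_mv=a_mv$, and let
$m_1<\cdots<m_d$ be the indices $m$ with $a_m\ne0$. Then (i) holds, and so does
(ii), because $\|R_mv\|^2=a_m\|v\|^2$.

Proposition~\ref{prop:rel}(iv), applied to $v$, gives
\begin{equation}\label{eq:first}
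\sum_n a_n=\frac{q^{N-r}-q^r}{q-1}.
\end{equation}
Suppose $a_m\ne0$, and put $v'=R_mv\ne0$. By Proposition~\ref{prop:rel}(i)--(iii),
\[
L_nR_nv'=\begin{cases}qa_nv'&\text{if } n<m,\\ 0&\text{if } n=m,\\
q^{-1}a_nv'&\text{if } n>m,\end{cases}
\qquad
R_nL_nv'=\begin{cases}a_mv'&\text{if } n=m,\\ 0&\text{if } n\ne m.\end{cases}
\]
So Proposition~\ref{prop:rel}(iv), applied to $v'$, gives
\begin{equation}\label{eq:second}
q\sum_{n<m}a_n-a_m+q^{-1}\sum_{n>m}a_n=\frac{q^{N-r-1}-q^{r+1}}{q-1}.
\end{equation}
Subtract $q$ times \eqref{eq:second} from \eqref{eq:first} and divide by $q+1$.
The result is
\[
a_m=q^r+(q-1)\sum_{n<m}a_n .
\]
Hence $a_{m_i}=q^{r+i-1}$ by induction on $i$. Now \eqref{eq:first} reads
$q^{r+d}-q^r=q^{N-r}-q^r$, so $d=N-2r$.
\end{proof}

Let $u_0,u_1$ be the standard basis of $\mathbb{C}^2$, and put
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
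k=\begin{pmatrix}q^{1/2}&0\\0&q^{-1/2}\end{pmatrix}.
\]
The space $(\mathbb{C}^2)^{\otimes d}$ has the basis
$u(\varepsilon)=u_{\varepsilon_1}\otimes\cdots\otimes u_{\varepsilon_d}$, where
$\varepsilon\in\{0,1\}^d$. For $2\times2$ matrices $a,b,c$ and $1\le i\le d$ we write
\[
[a,b,c]_i=a^{\otimes(i-1)}\otimes b\otimes c^{\otimes(d-i)} .
\]

\begin{thm}\label{thm:model}
With the notation of Lemma~\ref{lem:key}, put
$\lambda=\{1,\ldots,N\}\setminus\{m_1,\ldots,m_d\}$. One can identify $W$ with
$(\mathbb{C}^2)^{\otimes d}$ so that the following hold.
\begin{enumerate}
\item[(i)] $u(\varepsilon)\in E^*_\nu W$, where
$\nu=\mu+\sum_i\varepsilon_i\widehat{m_i}$.
\item[(ii)] $L_m=R_m=0$ on $W$ for $m\in\lambda$.
\item[(iii)] $L_{m_i}=[k,e,1]_i$ and $R_{m_i}=q^{(N-1)/2}[1,f,k^{-1}]_i$ on $W$
for $1\le i\le d$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $r=|\mu|$ and
$w(\varepsilon)=R_{m_d}^{\varepsilon_d}\cdots R_{m_1}^{\varepsilon_1}v$, with
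$w(\varepsilon)=0$ for $\varepsilon\notin\{0,1\}^d$. By \eqref{eq:shift},
$w(\varepsilon)$ lies in the space named in (i). For $m\in\lambda$, the matrices
$L_m,R_m$ kill $v$ and commute with each $R_{m_i}$ up to a scalar, so they kill
$w(\varepsilon)$. Write $\varepsilon_{<i}=\sum_{j<i}\varepsilon_j$ and
$\varepsilon_{>i}=\sum_{j>i}\varepsilon_j$. Proposition~\ref{prop:rel} gives
\[
R_{m_i}w(\varepsilon)=q^{\varepsilon_{>i}}w(\varepsilon+\widehat i\,),\qquad
L_{m_i}w(\varepsilon)=q^{r+i-1-\varepsilon_{<i}}w(\varepsilon-\widehat i\,).
\]
For the first formula, move $R_{m_i}$ to its place in the product. For the second,
if $\varepsilon_i=0$ then $L_{m_i}$ passes through the product and kills $v$.
If $\varepsilon_i=1$, move $R_{m_i}$ next to $v$, which contributes
$q^{-\varepsilon_{<i}}$, and use Lemma~\ref{lem:key}(iii).

The second formula leads from each $w(\varepsilon)$ back to a nonzero multiple of
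$v$. So these $2^d$ vectors are nonzero, and they lie in distinct spaces
$E^*_\nu W$. They span a submodule, and hence form a basis of $W$. Identify
$u(\varepsilon)$ with $\prod_iq^{-\varepsilon_i(r+(i-1)/2)}\,w(\varepsilon)$.
As $N=2r+d$, the two formulas become
\[
R_{m_i}u(\varepsilon)=q^{(N-1)/2}q^{\varepsilon_{>i}-(d-i)/2}u(\varepsilon+\widehat i\,),
\qquad
L_{m_i}u(\varepsilon)=q^{(i-1)/2-\varepsilon_{<i}}u(\varepsilon-\widehat i\,).
\]
This is (iii).
\end{proof}

\begin{defi}\label{def:shape}
By Theorem~\ref{thm:model}, $\mu$ is the least tuple with $E^*_\mu W\ne0$, and
$\lambda=\{m\mid L_mW=R_mW=0\}$. These are the \emph{endpoint} and the
\emph{shape} of $W$.
\end{defi}

By the same theorem, two irreducible modules are isomorphic if and only if they
have the same endpoint and shape. Note that $|\lambda|=2|\mu|$. Also $\mu_m=0$ for
$m\notin\lambda$, since then $R_mv\ne0$.

\begin{cor}\label{cor:inv}
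Let $m=m_i$. Then $L_mR_m+R_mL_m$ acts on $E^*_\nu W$ as
$q^{\kappa(m,\nu,\lambda)}$, where
\[
\kappa(m,\nu,\lambda)=|\{n\notin\lambda\mid n<m,\ \nu_n=0\}|
+|\{n\notin\lambda\mid n>m,\ \nu_n=1\}|+|\lambda|/2 .
\]
Moreover, on $W$ we have
\[
(L_mR_m)^{-1}L_m=q^{(1-N)/2}[1,e,k]_i,\qquad (R_mL_m)^{-1}R_m=[k^{-1},f,1]_i .
\]
\end{cor}

\begin{proof}
Since $ef+fe=1$, the matrix $L_mR_m+R_mL_m$ acts on $W$ as
$M=q^{(N-1)/2}[k,1,k^{-1}]_i$. Its eigenvalue on $u(\varepsilon)$ is $q$ to the
power $(i-1-\varepsilon_{<i})+\varepsilon_{>i}+|\mu|$, which is the first claim.
By Proposition~\ref{prop:rel}(i), $M$ agrees with $L_mR_m$ on $L_mW$ and with
$R_mL_m$ on $R_mW$. So the two matrices in question act as $M^{-1}L_m$ and
$M^{-1}R_m$, and Theorem~\ref{thm:model}(iii) gives the formulas.
\end{proof}

In particular these two matrices act on $E^*_\nu W$ as
$q^{-\kappa(m,\nu,\lambda)}L_m$ and $q^{-\kappa(m,\nu,\lambda)}R_m$, which is the
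form in which they are given in \cite[Section~13]{W}.

\section{The multiplicities}\label{sec:mult}

In this section we complete the classification of the irreducible modules.
Let $\Omega$ be the set of words in $\{0,1,*\}^N$ with equally many $0$'s and
$1$'s. We encode the endpoint $\mu$ and shape $\lambda$ of a module by the word
$\omega\in\Omega$ with $\omega_m=\mu_m$ for $m\in\lambda$ and $\omega_m=*$
otherwise. For $\omega\in\Omega$, let $\mult(\omega)\ge0$ be the number of
irreducible summands of $V$ with word $\omega$. For any word $\omega$ put
\begin{align*}
h_m(\omega)&=|\{n<m\mid\omega_n=0\}|-|\{n<m\mid\omega_n=1\}|,\\
\inv(\omega)&=|\{(m,n)\mid m<n,\ \omega_m=0,\ \omega_n=1\}|.
\end{align*}
Counting the free entries of a reduced echelon form gives
$|P_\nu|=q^{\inv(\nu)}$; see \cite[Section~1.7]{St}.

\begin{thm}\label{thm:mult}
For $\omega\in\Omega$ we have
\begin{equation}\label{eq:mult}
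\mult(\omega)=\prod_{m:\ \omega_m\ne1}q^{h_m(\omega)}
\prod_{m:\ \omega_m=0}\bigl(q^{h_m(\omega)+1}-1\bigr).
\end{equation}
In particular, an irreducible module with word $\omega$ exists if and only if, for
every $i$, the $i$-th $0$ of $\omega$ precedes its $i$-th $1$.
\end{thm}

\begin{proof}
The last condition says that all $h_m(\omega)\ge0$, and then the product is
positive. If it fails, some $m$ has $\omega_m=0$ and $h_m(\omega)=-1$, and the
product is zero. So it suffices to prove \eqref{eq:mult}.

Fix $\tau\in\Omega$. Let $J=\{j_1<\cdots<j_s\}$ be the set of positions of its
$*$'s, and obtain $\nu$ from $\tau$ by changing each $*$ to $0$. For $j\in J$, let
$b_j$ be the number of $0$'s of $\tau$ before position $j$, and $c_j$ the number of
$1$'s after it. We compute $\tr(A^TA)$ in two ways, where
$A=R_{j_s}\cdots R_{j_1}E^*_\nu$.

The entries of $A$ count the chains $y_0\subset\cdots\subset y_s$ with given ends
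in which $y_0\in P_\nu$ and $y_l$ $j_l$-covers $y_{l-1}$. Comparing dimensions
gives $y_l=y_0+(y_s\cap x_{j_l})$. So the entries are $0$ or $1$, and $\tr(A^TA)$
is the number of all such chains. There are $q^{\inv(\tau)}\prod_jq^{c_j}$ choices
for $y_0$. Given $y=y_{l-1}$ and $j=j_l$, the choices for $y_l$ correspond to the
lines of $(y+x_j)/y$ outside the hyperplane $(y+x_{j-1})/y$. This hyperplane has
dimension $b_j$, so there are $q^{b_j}$ choices. Thus
\[
\tr(A^TA)=q^{\inv(\tau)}\prod_{j\in J}q^{b_j+c_j}.
\]

Now let $W$ be irreducible with word $\omega$. Then $AW=0$ unless
$\omega_m\in\{\tau_m,*\}$ for all $m$, a condition we write as $\omega\succeq\tau$.
In that case $E^*_\nu W$ is a line. We evaluate
$L_{j_1}\cdots L_{j_s}R_{j_s}\cdots R_{j_1}$ on it by removing the pairs $L_jR_j$
from the middle outwards. By Corollary~\ref{cor:inv}, the pair $L_jR_j$ contributes
$q$ to the power
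\[
\bigl(b_j-|\{n<j\mid\omega_n=0\}|\bigr)+\bigl(c_j-|\{n>j\mid\omega_n=1\}|\bigr)
+|\{n\mid\omega_n=1\}|,
\]
which is $b_j+c_j-h_j(\omega)$. Comparing the two computations, we obtain
\begin{equation}\label{eq:system}
\sum_{\omega\in\Omega,\ \omega\succeq\tau}\mult(\omega)
\prod_{j\in J}q^{-h_j(\omega)}=q^{\inv(\tau)}\qquad(\tau\in\Omega).
\end{equation}

This system is triangular with nonzero diagonal, so it remains to check that the
right side of \eqref{eq:mult} solves it. We use the standard encoding of weighted
Motzkin paths by tridiagonal operators (cf.\ \cite{Fl}). On a space with basis
$\xi_0,\xi_1,\ldots$, and with $\xi_{-1}=0$, let $D_*$ be the identity and put
\[
D_0\xi_h=q^h\xi_h+q^h(q^{h+1}-1)\xi_{h+1},\qquad D_1\xi_h=q^h\xi_h+\xi_{h-1}.
\]
Expand $D_{\tau_N}\cdots D_{\tau_1}\xi_0$. At a position $m\notin J$, read the
first summand as $\omega_m=*$ and the second as $\omega_m=\tau_m$. Then the
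coefficient of $\xi_0$ is the left side of \eqref{eq:system} with the values
\eqref{eq:mult} inserted. On the other hand $D_1D_0=qD_0D_1$, since both sides
send $\xi_h$ to
\[
q^h\xi_{h-1}+(q^{2h+1}+q^{2h}-q^h)\xi_h+q^{2h+1}(q^{h+1}-1)\xi_{h+1}.
\]
Hence $D_{\tau_N}\cdots D_{\tau_1}=q^{\inv(\tau)}D_0^{|\nu|}D_1^{|\nu|}$.
Finally $D_1\xi_0=\xi_0$, and $\xi_0$ has coefficient $1$ in $D_0^{|\nu|}\xi_0$.
So the coefficient in question is $q^{\inv(\tau)}$.
\end{proof}

Theorem~\ref{thm:mult} is \cite[Theorem~11.7]{W}. In the notation used there,
$\rho(m,\mu,\lambda)=h_m(\omega)+1$ when $\omega_m=0$, and
$|B_\mu|-n(\lambda\cap S_\mu)=\sum_{m:\,\omega_m\ne1}h_m(\omega)$.

\section{The quantum affine algebra $\Uq$}\label{sec:U}

The facts in this section are from Chari and Pressley \cite{CP}. Put $p=q^{1/2}$.
The algebra $\Uq$ has generators $e_i^\pm,k_i,k_i^{-1}$ $(i=0,1)$ and, for
$\{i,j\}=\{0,1\}$, the relations
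\begin{gather*}
k_ik_i^{-1}=k_i^{-1}k_i=1,\qquad k_0k_1=k_1k_0,\qquad
k_ie_i^\pm=q^{\pm1}e_i^\pm k_i,\qquad k_ie_j^\pm=q^{\mp1}e_j^\pm k_i,\\
e_i^+e_i^--e_i^-e_i^+=\frac{k_i-k_i^{-1}}{p-p^{-1}},\qquad e_i^+e_j^-=e_j^-e_i^+,\\
(e_i^\pm)^3e_j^\pm-e_j^\pm(e_i^\pm)^3
=(q+1+q^{-1})\bigl((e_i^\pm)^2e_j^\pm e_i^\pm-e_i^\pm e_j^\pm(e_i^\pm)^2\bigr).
\end{gather*}
It is a Hopf algebra with comultiplication
\[
\Delta(e_i^+)=e_i^+\otimes k_i+1\otimes e_i^+,\qquad
\Delta(e_i^-)=e_i^-\otimes1+k_i^{-1}\otimes e_i^-,\qquad
\Delta(k_i)=k_i\otimes k_i .
\]
A finite-dimensional module has \emph{type $(1,1)$} if $k_0$ and $k_1$ are
diagonalizable on it with integral powers of $p$ as eigenvalues.

For $\alpha\ne0$, the \emph{evaluation module} $V_1(\alpha)$ is $\mathbb{C}^2$ with
$e_0^+,e_0^-,k_0$ acting as $\alpha f,\alpha^{-1}e,k^{-1}$ and $e_1^+,e_1^-,k_1$
acting as $e,f,k$. By the formulas for $\Delta$, the generators act on
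$V_1(\beta_1)\otimes\cdots\otimes V_1(\beta_d)$ as follows:
\begin{equation}\label{eq:tensor}
\begin{aligned}
e_0^+&\mapsto\sum_{i=1}^d\beta_i[1,f,k^{-1}]_i,\quad&
e_0^-&\mapsto\sum_{i=1}^d\beta_i^{-1}[k,e,1]_i,\quad&
k_0&\mapsto(k^{-1})^{\otimes d},\\
e_1^+&\mapsto\sum_{i=1}^d[1,e,k]_i,&
e_1^-&\mapsto\sum_{i=1}^d[k^{-1},f,1]_i,&
k_1&\mapsto k^{\otimes d}.
\end{aligned}
\end{equation}
For $d=0$ this is the trivial module. The following special case of
\cite[Theorem~4.8]{CP} is needed only for Corollary~\ref{cor:irr}.

\begin{thm}\label{thm:CP}
The module $V_1(\beta_1)\otimes\cdots\otimes V_1(\beta_d)$ is irreducible if and
only if $\beta_i\ne q\beta_j$ for all $i,j$.
\end{thm}

\section{The algebra $\cH$ and the quantum affine algebra $\Uq$}\label{sec:main}

Fix nonzero complex numbers $\alpha_1,\ldots,\alpha_N$.

\begin{thm}\label{thm:hom}
The assignments
\begin{equation}\label{eq:hom}
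\begin{aligned}
e_0^+&\mapsto q^{(1-N)/2}\sum_{m=1}^N\alpha_mR_m,\qquad&
e_1^+&\mapsto q^{(N-1)/2}\sum_{m=1}^N(L_mR_m)^{-1}L_m,\\
e_0^-&\mapsto\sum_{m=1}^N\alpha_m^{-1}L_m,&
e_1^-&\mapsto\sum_{m=1}^N(R_mL_m)^{-1}R_m,\\
k_0^{\pm1}&\mapsto\prod_{m=1}^NK_m^{\mp1},&
k_1^{\pm1}&\mapsto\prod_{m=1}^NK_m^{\pm1}
\end{aligned}
\end{equation}
define an algebra homomorphism $\Uq\to\cH$. In particular they make $V$ a
$\Uq$-module.
\end{thm}

\begin{thm}\label{thm:iso}
Let $W$ be an irreducible $\cH$-module with endpoint $\mu$ and shape $\lambda$,
regarded as a $\Uq$-module through \eqref{eq:hom}.
\begin{enumerate}
\item[(i)] $W$ has type $(1,1)$.
\item[(ii)] $W\cong\bigotimes_{m\notin\lambda}V_1(\alpha_m)$, with the factors in
increasing order of $m$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:hom} and~\ref{thm:iso}]
The matrices in \eqref{eq:hom} belong to $\cH$. Identify $W$ with
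$(\mathbb{C}^2)^{\otimes d}$ as in Theorem~\ref{thm:model}. The product
$\prod_mK_m$ multiplies $u(\varepsilon)$ by
$q^{N/2-|\mu|-|\varepsilon|}=q^{d/2-|\varepsilon|}$, so it acts as $k^{\otimes d}$.
In the four sums, the terms with $m\in\lambda$ vanish on $W$, and the terms with
$m=m_i$ are given by Theorem~\ref{thm:model}(iii) and Corollary~\ref{cor:inv}.
Thus the restriction of \eqref{eq:hom} to $W$ is, term by term, \eqref{eq:tensor}
with $\beta_i=\alpha_{m_i}$.

The defining relations of $\Uq$ therefore hold on every irreducible $\cH$-module,
and hence on $V$. This proves Theorem~\ref{thm:hom}. The identification is the
isomorphism in Theorem~\ref{thm:iso}(ii). Part (i) holds because $k_0$ and $k_1$
are diagonal with eigenvalues $p^{\pm(d-2|\varepsilon|)}$.
\end{proof}

\begin{cor}\label{cor:irr}
An irreducible $\cH$-module of shape $\lambda$ is irreducible for $\Uq$ if and only
if $\alpha_m\ne q\alpha_n$ for all $m,n\notin\lambda$. In particular, every
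irreducible $\cH$-module remains irreducible when $\alpha_1=\cdots=\alpha_N=1$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:CP} and~\ref{thm:iso}.
\end{proof}

\appendix
\section{The two definitions of the shape}

In \cite{W} the endpoint and shape are defined through characters. We check here
that they agree with Definition~\ref{def:shape}, so that even the comparison of
statements rests on no lemma of \cite{W}. The computation is a shortened form of
one in \cite[Section~8]{W}.

Choose vectors $v_m\in x_m\setminus x_{m-1}$ and a nontrivial additive character
$\chi$ of $\mathbb{F}_q$. Given $\mu$, let $s$ and $t$ denote indices with
$\mu_s=0$ and $\mu_t=1$. Each $y\in P_\mu$ has a unique basis of the form
$v_t+\sum_{s<t}Y_{s,t}v_s$. This identifies $P_\mu$ with the additive group of
arrays $Y=(Y_{s,t})_{s<t}$. Its characters
$\chi_Y(Z)=\chi(\sum Y_{s,t}Z_{s,t})$ form an orthogonal basis of $E^*_\mu V$.

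For $s<t$, let $Y(s,t)$ be the submatrix with rows $\le s$ and columns $\ge t$.
Call $(s,t)$ a \emph{rook} if deleting row $s$, deleting column $t$, and deleting
both each lower the rank of $Y(s,t)$ by exactly one. The \emph{type} of $Y$ is the
set of all coordinates of its rooks. Let $V_\lambda$ be the span of the $\chi_Y$ of
type $\lambda$, over all $\mu$. In \cite{W}, an irreducible module has endpoint
$\mu$ and shape $\lambda$ if it contains a nonzero vector of $E^*_\mu V_\lambda$
and $\mu$ vanishes outside $\lambda$. By Theorem~\ref{thm:model}(i), the next
proposition shows that the two definitions agree.

\begin{prop}
An irreducible module $W$ of shape $\lambda$ in the sense of
Definition~\ref{def:shape} is contained in $V_\lambda$.
\end{prop}

\begin{proof}
Put $Q_m=\ker L_m\cap\ker R_m$. We have $W\subseteq Q_m$ for $m\in\lambda$.
For $m\notin\lambda$, Corollary~\ref{cor:inv} gives
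$W\subseteq L_mV+R_mV=Q_m^\perp$. As the $\chi_Y$ are orthogonal, it suffices to
show that each $E^*_\mu Q_m$ is spanned by the $\chi_Y\in E^*_\mu V$ whose type
contains $m$. Put $C=(Y_{s,t})_{s<m<t}$.

Let $\mu_m=1$, so that $R_mE^*_\mu=0$. The pair $(s,m)$ is a rook exactly when
column $m$ of $Y(s,m)$ is outside the span of the later columns, but falls into it
once row $s$ is deleted. So $m$ is in the type if and only if column $m$ of $Y$ is
outside the column space of $C$. Let $z\in P_{\mu-\widehat m}$ have array $Z$, with
row $m$ equal to $c$. The subspaces that $m$-cover $z$ have an arbitrary $m$-th
column $a$, entries $Z_{s,t}-a_sc_t$ for $s<m<t$, and entries $Z_{s,t}$ elsewhere.
They form a coset of a subgroup $G_c$, and every coset of every $G_c$ arises.
Hence the kernel of $L_m$ on $E^*_\mu V$ is spanned by the characters that are
nontrivial on every $G_c$. But $\chi_Y$ is trivial on $G_c$ if and only if column
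$m$ of $Y$ equals $Cc^T$. This proves the claim when $\mu_m=1$.

Let $\mu_m=0$, so that $L_mE^*_\mu=0$. Symmetrically, $m$ is in the type if and
only if row $m$ of $Y$ is outside the row space of $C$. Let
$z\in P_{\mu+\widehat m}$ have array $Z$, with column $m$ equal to $a$. The
subspaces $m$-covered by $z$ have an arbitrary $m$-th row $c$, entries
$Z_{s,t}+a_sc_t$ for $s<m<t$, and entries $Z_{s,t}$ elsewhere. These sets are the
cosets of subgroups $G'_a$, and $\chi_Y$ is trivial on $G'_a$ if and only if row
$m$ of $Y$ equals $-a^TC$. The claim follows as before.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BPV}
P.-A. Bernard, \'E. Poliquin and L. Vinet,
A tale of two $q$-deformations: connecting dual polar spaces and weighted
hypercubes, arXiv:2409.11243.

\bibitem{CP}
V. Chari and A. Pressley,
Quantum affine algebras,
\emph{Comm. Math. Phys.} 142 (1991), 261--283.

\bibitem{FS}
J. D. Farley and M. K. Srinivasan,
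Subspaces, subsets, and Motzkin paths, arXiv:2407.06559.

\bibitem{Fl}
P. Flajolet,
Combinatorial aspects of continued fractions,
\emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{Sr}
M. K. Srinivasan,
The Goldman--Rota identity and the Grassmann scheme, arXiv:1304.6244.

\bibitem{St}
R. P. Stanley,
\emph{Enumerative Combinatorics}, Vol.~1, 2nd ed.,
Cambridge University Press, 2012.

\bibitem{Te}
P. Terwilliger,
The incidence algebra of a uniform poset,
in \emph{Coding Theory and Design Theory, Part~I},
IMA Vol. Math. Appl. 20, Springer, 1990, 193--212.

\bibitem{W17}
Y. Watanabe,
An algebra associated with a subspace lattice over a finite field and its relation
to the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$,
\emph{J. Algebra} 489 (2017), 475--505.

\bibitem{W}
Y. Watanabe,
An algebra associated with a flag in a subspace lattice over a finite field and the
quantum affine algebra,
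\emph{Electron. J. Combin.} 25(4) (2018), \#P4.31.
Numbering follows arXiv:1709.06329.

\end{thebibliography}

\end{document}
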